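\documentclass{article}

\usepackage{amsmath,amssymb}

\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\def\CC{\mathcal{C}}
\def\ZZ{\mathbb{Z}}
\def\SR{$k$-SR}
\def\cost{\mathrm{cost}}
\def\gain{\mathrm{gain}}

\begin{document}

\title{Shortest Graph Recoloring is NP-Complete on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding whether one $k$-coloring of a graph can be turned into another in at most $\ell$ steps, where a step changes the color of one vertex and every intermediate coloring must be proper. The problem is solvable in polynomial time for $k\le 3$, and hard in general graphs for $k\ge 4$. The known reductions do not apply to trees: for $k\ge 4$, any two $k$-colorings of an $n$-vertex tree are at most $2n$ steps apart. We show that the problem is nevertheless NP-complete on trees for every constant $k\ge 4$, even if the tree has pathwidth at most five. This determines its complexity on trees for every number of colors.
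\end{abstract}

\section{Introduction}

A {\em $k$-coloring} of a graph $G$ gives each vertex one of $k$ colors, with different colors on adjacent vertices. The {\em $k$-color graph} $\CC_k(G)$ has these colorings as its vertices, and joins two of them if they disagree on a single vertex of $G$. The most basic algorithmic question about $\CC_k(G)$ is whether two given colorings $\alpha$ and $\beta$ lie in the same component. This can be decided in polynomial time for $k\le 3$~\cite{CHJ11}, and is PSPACE-complete for every $k\ge 4$~\cite{BC09}. For sufficiently large constant $k$, it stays PSPACE-complete on graphs of bounded bandwidth~\cite{Wro18} and on chordal graphs~\cite{HIZ19}.

On sparse graphs the question is often trivial. If $G$ is $d$-degenerate, then $\CC_k(G)$ is connected for $k\ge d+2$~\cite{CHJ08,DFFV06}, and Bousquet and Perarnau~\cite{BP16} proved that its diameter is at most $(d+1)n$ for $k\ge 2d+2$, where $n=|V(G)|$. In particular, two $k$-colorings of a tree are at distance at most $2n$ when $k\ge 4$. Cambie, Cames van Batenburg and Cranston~\cite{CCC24} obtained more precise results on the diameter and radius of $\CC_k(G)$ for trees. What remains to be computed in this setting is the distance between two given colorings.

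\medskip
\noindent
{\em Shortest $k$-Recoloring (\SR):}\\
{\sc Instance:} A graph $G$, two $k$-colorings $\alpha$ and $\beta$ of $G$, and an integer $\ell\ge 0$.\\
{\sc Question:} Is the distance from $\alpha$ to $\beta$ in $\CC_k(G)$ at most $\ell$?

\medskip
Johnson et al.~\cite{JKKPP16} solved \SR\ in linear time for $k\le 3$. Bonsma and Mouawad~\cite{BM14} proved it strongly NP-hard for every $k\ge 4$, and both papers show that it is fixed-parameter tractable in $k+\ell$. The reduction in~\cite{BM14} builds a graph that has the input graph as a minor, so it does not produce trees. The PSPACE-hardness results above say nothing about trees either, since there a path always exists. To our knowledge, the complexity of \SR\ on trees has not been determined for any $k\ge 4$.

Trees are a standard test case for shortest reconfiguration problems (see the surveys~\cite{JvdH13,Nis18}), and the outcome varies. Shortest token sliding sequences on trees can be found in polynomial time, both for independent sets~\cite{AMN26} and for dominating sets~\cite{KS23}. Token swapping~\cite{ADK22} and several versions of multi-agent path finding~\cite{Gef26} are NP-hard on trees. The result closest to ours is that of Bonamy et al.~\cite{BHI20}, who consider Kempe changes in place of single-vertex steps. Their problem is NP-hard on stars when the number of colors is part of the input, but on stars it is polynomial for each fixed number of colors.

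In this paper we prove that \SR\ is NP-complete on trees for every constant $k\ge 4$. The number of colors is best possible by~\cite{JKKPP16}, unless P${}={}$NP. Table~\ref{table:summary} shows the resulting picture, with our result marked by (*).

\begin{table}[h]
\caption{The complexity of computing recoloring distances}
\label{table:summary}
\centering
\smallskip
\begin{tabular}{|l|c|c|}
\hline
 & general graphs, $\ell$ in unary & trees\\
\hline
$k\le 3$ & polynomial~\cite{JKKPP16} & polynomial~\cite{JKKPP16}\\
\hline
constant $k\ge 4$ & NP-complete~\cite{BM14} & NP-complete (*)\\
\hline
\end{tabular}
\end{table}

In a tree, the variable and clause gadgets of a reduction cannot be linked by cycles. We therefore store a truth assignment in the sequence of colors taken by a single vertex $v$. This vertex is made to cycle through three colors many times, and to visit the fourth color at short intervals. The positions of these visits encode the assignment, and subtrees attached to $v$ exclude particular pairs of positions.

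The main difficulty is that such a subtree has to count the moves of $v$, and counting takes many moves of its own. A shortest sequence would rather save those moves than respect the encoding. We handle this by {\em prepaying}: every vertex of a counting gadget is forced to make a fixed number of moves in any case, so that nothing can be saved. Section~\ref{sec:drivers} gives the gadget that forces moves, Section~\ref{sec:winders} the gadget that counts them, and Section~\ref{sec:hard} the reduction.

\section{Preliminaries}\label{sec:prelim}

We work with the list version of the problem. A {\em list instance} consists of a tree $G$, a list $L(w)$ of colors for each vertex $w$, and two colorings $\alpha$ and $\beta$ that respect the lists. A {\em solution} of length $r$ is a sequence $\gamma_0=\alpha,\gamma_1,\ldots,\gamma_r=\beta$ of such colorings in which consecutive terms disagree on exactly one vertex. The indices $0,\ldots,r$ are called {\em times}, and each step is a {\em move} of the vertex that changes. We write $z\to x$ for a move from color $z$ to color $x$.

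The {\em word} of a vertex in a solution is the sequence of colors that it takes, without consecutive repetitions. Two words are {\em compatible} if their moves can be interleaved so that two vertices following them never have the same color. In a tree, compatibility can be checked one edge at a time. (A similar observation is used for token sliding in~\cite{AMN26}.)

\begin{lem}\label{lem:merge}
Suppose that each vertex $w$ of a list instance is assigned a word over $L(w)$ from $\alpha(w)$ to $\beta(w)$, and that adjacent vertices have compatible words. Then some solution has exactly these words.
\end{lem}

\PF
We use induction on $|V(G)|$. Let $u$ be a leaf with neighbor $w$. Take a solution for $G-u$ with the given words, and fix an interleaving for $u$ and $w$. Insert the moves of $u$ into this solution, between the same moves of $w$ as in the interleaving.
\QED

Lists can be removed without creating cycles, by using the color-guard sets of Bonsma and Mouawad~\cite{BM14}.

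\begin{lem}\label{lem:guard}
Let $(G,L,\alpha,\beta)$ be a list instance whose lists are subsets of $\{1,\ldots,k\}$, and let $\ell\ge 0$. By attaching at most $k(\ell+1)$ leaves to each vertex, we can obtain a tree with two $k$-colorings whose distance is at most $\ell$ if and only if the list instance has a solution of length at most $\ell$.
\end{lem}

\PF
For each vertex $w$ and color $x\notin L(w)$, attach $\ell+1$ leaves to $w$, with color $x$ in both colorings. These leaves do not obstruct any solution of the list instance. Conversely, in a sequence of at most $\ell$ steps one of them never moves, so $w$ never takes color $x$.
\QED

From now on we use four colors: the elements of $\ZZ_3=\{0,1,2\}$, and a color $*$. For $z\in\ZZ_3$, the move $z\to z+1$ is {\em forward} and the move $z\to z-1$ is {\em backward}. Moves to or from $*$ are neither. The {\em gain} of a vertex on a time interval is its number of forward moves minus its number of backward moves. The {\em total gain} is the gain on the whole solution. If adjacent vertices $u$ and $w$ have colors in $\ZZ_3$, we let $\delta(u,w)\in\{1,2\}$ be the color of $u$ minus the color of $w$, modulo 3. The following fact underlies the height functions of~\cite{CHJ11,JKKPP16}.

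\begin{propo}\label{prop:gain}
If adjacent vertices $u$ and $w$ both avoid $*$ on a time interval, then $\delta(u,w)$ changes by $\gain(u)-\gain(w)$ on this interval. In particular, the two gains differ by at most one.
\end{propo}

\PF
A forward move of $u$ or a backward move of $w$ must change $\delta(u,w)$ from 1 to 2. The other two kinds of moves must change it from 2 to 1.
\QED

Most vertices in our construction will be given a {\em standard word}. For such a vertex $w$, we always let $\alpha(w)$ and $\beta(w)$ be the first and last color of that word.

\section{Drivers}\label{sec:drivers}

Our first gadget forces its neighbor to make a given move many times. It adapts the 3-colorings of a path that are far apart~\cite{BJLPP14} to a cycle of four colors.

\paragraph{Construction}
Let $\{x,y,z\}=\ZZ_3$ and $f\ge 1$. For $j\in\ZZ$, let $\kappa(j)$ be $*,x,y,z$ according as $j\equiv 0,1,2,3 \pmod 4$. The {\em driver} $D(z,x,f)$ contains a path $g_0,\ldots,g_{2f}$, and $g_0$ is its {\em root}. The standard word of $g_i$ is
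\[
\kappa(-i),\ \kappa(-i+1),\ \ldots,\ \kappa(4f-3i).
\]
So the root goes $f$ times around the cycle $*,x,y,z$, starting and ending at $*$, and $g_{2f}$ does not move. The list of $g_{2f}$ is $\{\kappa(-2f)\}$, and the other path vertices may use all four colors.

For each $i<2f$ and each of the two pairs $Q=\{*,y\}$ and $Q=\{x,z\}$, we attach a leaf with list $Q$ to $g_i$. To get the standard word of this leaf, take the standard word of $g_i$, delete the colors outside $Q$, and exchange the two colors of $Q$. To {\em attach} the driver to a vertex $w$ means to join its root to $w$.

\begin{lem}\label{lem:driver}
Suppose that $D(z,x,f)$ is attached to $w$.
\begin{enumerate}
\item[(a)] Adjacent vertices of the driver have compatible standard words.
\item[(b)] In every solution, each vertex of the driver makes at least as many moves as in its standard word.
\item[(c)] Every solution has disjoint time intervals $I_1,\ldots,I_f$, in this order, such that in each of them $w$ makes the move $z\to x$ or has color $*$ at some time. Between consecutive intervals, the root makes the moves $z\to *$ and $*\to x$.
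\end{enumerate}
\end{lem}

\PF
(a) The word of $g_{i-1}$ has two more moves than that of $g_i$. Let the two vertices move alternately, starting with $g_{i-1}$, and let $g_{i-1}$ make its two extra moves at the end. Then $g_{i-1}$ is always one, two or three steps ahead on the cycle. A leaf with list $Q$ can make each move while $g_i$ has the color between two consecutive colors from $Q$.

(b) The two leaves at $g_i$ prevent the moves between $*$ and $y$ and between $x$ and $z$. Hence we can give each $g_i$ an integer {\em position} $j$, with current color $\kappa(j)$, that starts at $-i$ and changes by $\pm1$ with every move. The position of $g_{i-1}$ minus that of $g_i$ starts at 1 and is never divisible by 4, so it stays in $\{1,2,3\}$. The final colors show that it ends at 3. Since $g_{2f}$ cannot move, $g_i$ ends at position $4f-3i$. So the standard word of $g_i$ is a subsequence of its actual word. The same then holds for a leaf with list $Q$, because it has one color of $Q$ whenever $g_i$ has the other.

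(c) Let $I_j$ end when the root first reaches position $4j-1$, and let it start at the last earlier time at which the root has position $4j-3$. In $I_j$ the root makes exactly the moves $x\to y$ and $y\to z$. Between $I_j$ and $I_{j+1}$ it goes from position $4j-1$ to position $4j+1$, so it makes the moves $z\to *$ and $*\to x$. If $w$ avoids $*$ in $I_j$, then $w$ has color $z$ at the first move of the root, has color $x$ at the second, and avoids $y$ in between. So $w$ makes the move $z\to x$.
\QED

Let $w$ be a vertex with list $\ZZ_3$ and standard word $A$. To {\em prepay} $w$ means to attach $D(z,x,f)$ to $w$ for every ordered pair $(z,x)$ such that $A$ contains exactly $f\ge 1$ moves $z\to x$.

\begin{lem}\label{lem:prepay}
The standard word of a prepaid vertex $w$ is compatible with the standard words of the attached roots. In every solution, $w$ makes at least as many moves as in its standard word.
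\end{lem}

\PF
Let the root of $D(z,x,f)$ wait at $*$. It makes the moves $*\to x\to y$ just before each move $z\to x$ of $w$, and the moves $y\to z\to *$ just after it. This proves the first statement. The second follows from Lemma~\ref{lem:driver}(c), since $*\notin L(w)$.
\QED

\section{Winders}\label{sec:winders}

The next gadget makes a vertex move forward many times, and limits the gain that it can achieve without visiting $*$.

\paragraph{Construction}
A {\em winder} has positive integer parameters $a,q,c,N,s,P$, where
\[
2\le a\le q,\qquad 2\le c\le q,\qquad s\ge 2,\qquad q\equiv a+c\equiv 0 \pmod 3 .
\]
Its {\em center} $w$ may use all four colors, and $\alpha(w)=\beta(w)=c \bmod 3$. We attach the following to $w$.
\begin{itemize}
\item The three drivers $D(0,1,N)$, $D(1,2,N)$ and $D(2,0,N)$.
\item $P$ leaves with list $\{*,1\}$ and $P$ leaves with list $\{*,2\}$, called {\em counters}. Their initial and final color is $*$.
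\item A path $w_1,\ldots,w_q$, called the {\em chain}, with $w_1$ adjacent to $w_0=w$. The list of $w_q$ is $\{0\}$, and the other chain vertices have list $\ZZ_3$.
\end{itemize}
To define the standard words of the chain, consider for $0\le r\le q$ the coloring
\[
\chi_r(w_i)=\big(\min(r,q-i)-i\big) \bmod 3 \qquad (0\le i\le q).
\]
It gives $w_0$ the color $r\bmod 3$ and $w_q$ the color 0. We have $\delta(w_{i-1},w_i)=2$ on the last $r$ edges of the path, and $\delta(w_{i-1},w_i)=1$ on the others. One can pass from $\chi_r$ to $\chi_{r+1}$ by moving $w_0,\ldots,w_{q-r-1}$ forward in this order, and return by reversing these moves.

Now let $r$ run in unit steps from $q-a$ up to $q$, then $s-2$ times down to 0 and up to $q$, and finally down to 0 and up to $c$. For $i\ge 1$, the standard word of $w_i$ is the resulting sequence of colors $\chi_r(w_i)$, without consecutive repetitions. Thus $\alpha$ and $\beta$ agree with $\chi_{q-a}$ and $\chi_c$ on $w_0,\ldots,w_q$. We prepay $w_1,\ldots,w_{q-1}$.

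All vertices of the winder other than the center and the counters are called {\em auxiliary}. By Lemmas~\ref{lem:driver} and~\ref{lem:prepay}, an auxiliary vertex never makes fewer moves than in its standard word. We write $\cost(w)$ for the total number of moves of $w$ and its counters.

\medskip
A word for $w$ is {\em regular} if it starts at $\alpha(w)$ and consists of $s$ {\em runs} of forward moves, separated by the moves $0\to *\to 0$, whose lengths $\lambda_1,\ldots,\lambda_s$ satisfy
\[
2\le\lambda_i\le q,\qquad \lambda_1\le a,\qquad \lambda_s\le c,\qquad \lambda_1+\cdots+\lambda_s=3N .
\]

\begin{lem}\label{lem:regular}
Give $w$ a regular word, and give all auxiliary vertices their standard words. Then the counters can be given words such that $\cost(w)=3N+(4P+2)(s-1)$ and all adjacent vertices of the winder have compatible words.
\end{lem}

\PF
Each counter leaves $*$ just before each move $0\to *$ of $w$, and returns just after the following move $*\to 0$. This gives the stated cost.

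A regular word has exactly $N$ moves $z\to z+1$ for each $z$. For the three drivers at $w$ we use the interleaving from Lemma~\ref{lem:prepay}, except that a root cannot wait at $*$ while $w$ goes there. Each occurrence of $0\to*\to0$ is preceded by $2\to 0$ and followed by $0\to1\to2$, so we can adjust the timing as follows.
\begin{itemize}
\item The root of $D(2,0,N)$ has color 1 during the move $2\to0$ of $w$. It keeps this color until $w$ is back from $*$.
\item The root of $D(0,1,N)$ makes its moves $*\to1\to2$ before $w$ goes to $*$.
\item The root of $D(1,2,N)$ makes its move $*\to2$ before $w$ goes to $*$, and keeps color 2 until $w$ has reached color 1.
\end{itemize}

The chain follows each forward move of $w$ by passing from $\chi_r$ to $\chi_{r+1}$. While $w$ has color $*$, the chain continues without $w_0$ up to $\chi_q$, and then goes down to $\chi_0$. The last time this happens, it also goes up again to $\chi_{c-\lambda_s}$. Since $c-\lambda_s$ is a multiple of 3, the center can return to color 0 in either case. The bounds on the $\lambda_i$ keep $r$ at most $q$, and the chain vertices follow exactly their standard words. All remaining edges are covered by Lemmas~\ref{lem:driver}(a) and~\ref{lem:prepay}.
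\QED

We now consider an arbitrary solution of a list instance that contains the winder.

\begin{lem}\label{lem:range}
On a time interval in which $w$ avoids $*$, the gain of $w$ is at most $q$. It is at most $a$ if the interval starts at time 0, and at most $c$ if the interval ends at the final time.
\end{lem}

\PF
Let $\rho=\sum_{i=1}^q(\delta(w_{i-1},w_i)-1)$, so $0\le\rho\le q$. By Proposition~\ref{prop:gain}, $\rho$ changes by $\gain(w_0)-\gain(w_q)=\gain(w)$ on the interval. Its initial value is $q-a$ and its final value is $c$.
\QED

A {\em visit} of $w$ is a maximal time interval in which $w$ has color $*$. The counters prevent the moves between $*$ and 1 and between $*$ and 2, so $w$ has color 0 just before and just after each visit. Two visits are in the same {\em cluster} if $w$ takes neither color 1 nor color 2 between them. The {\em span} of a cluster is the time interval from just before its first visit to just after its last visit. We let $\nu(w)$, $\mu(w)$ and $b(w)$ denote the numbers of visits, clusters and backward moves of $w$.

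\begin{lem}\label{lem:cost}
The following hold in every solution.
\begin{enumerate}
\item[(a)] $\cost(w)\ge 3N+\nu(w)+b(w)$, and the total gain of $w$ is at least $3N-3(\nu(w)+b(w))$.
\item[(b)] If the total gain of $w$ exceeds $a+c$, then $\mu(w)\ge 2$ and
\[
\cost(w)\ge 3N+8P-2+(2P-1)(\mu(w)-2).
\]
\item[(c)] If $w$ is adjacent to the center $v$ of another winder, then $v$ avoids $*$ in the span of every cluster of $w$.
\end{enumerate}
\end{lem}

\PF
Write $\nu,\mu,b$ for $\nu(w),\mu(w),b(w)$. Apply Lemma~\ref{lem:driver}(c) to $D(z,z+1,N)$. The root takes color $*$ between consecutive intervals, so no visit of $w$ meets two of the intervals. For $z=0$ and $z=2$, the root even makes a move between 0 and $*$ between consecutive intervals. At that moment $w$ has color 1 or 2, so no cluster meets two of the intervals. Hence $w$ makes at least
\[
2(N-\mu)+(N-\nu)
\]
forward moves. As $\mu\le\nu$, this gives the bound on the total gain. Every visit takes two more moves, so $w$ itself makes at least $3N-2\mu+\nu+b$ moves. If $\nu=0$, this proves (a).

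Suppose that $\nu\ge1$. For $j\in\{1,2\}$, let $t_j$ be one plus the number of pairs of consecutive visits between which $w$ takes color $j$. A counter with list $\{*,j\}$ has color $j$ during each visit. It has color $*$ at the start, at the end, and whenever $w$ has color $j$. So it makes at least $2t_j$ moves, and
\begin{equation}\label{eq:cost}
\cost(w)\ge 3N-2\mu+\nu+b+2P(t_1+t_2).
\end{equation}
Since $t_1+t_2\ge\mu+1$, this proves (a).

Suppose that the total gain exceeds $a+c$. By Lemma~\ref{lem:range}, $w$ has positive gain between some two consecutive visits. It starts and ends this interval with color 0, so it takes both colors 1 and 2 there. Hence $\mu\ge2$ and $t_1+t_2\ge\mu+2$. Now (\ref{eq:cost}) gives $\cost(w)\ge 3N-\mu+2P(\mu+2)$, which is the bound in (b).

For (c), note that $w$ has color 0 or $*$ throughout the span. So $v$ cannot move between 0 and $*$ there, and these are its only moves to or from $*$. Since $w$ has color $*$ at some time in the span, $v$ never has.
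\QED

\section{NP-hardness}\label{sec:hard}

We reduce from the following NP-complete problem~\cite{GJ79}.

\medskip
\noindent
{\em 3-Satisfiability (3-SAT):}\\
{\sc Instance:} A formula $\Phi$ in conjunctive normal form, with $n$ variables and $m\ge1$ clauses of three literals each.\\
{\sc Question:} Is $\Phi$ satisfiable?

\paragraph{Construction}
Let $B=2(n+m)$. For $0\le p<B$, {\em block} $p$ consists of the five {\em slots} $6p+1,\ldots,6p+5$. The first $n$ blocks represent the variables, and the last $m$ blocks represent the clauses. We label their slots as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
slot & $6p+1$ & $6p+2$ & $6p+3$ & $6p+4$ & $6p+5$\\
\hline
variable block & true & true & true & false & false\\
\hline
clause block & literal 1 & literal 1 & literal 2 & literal 3 & literal 3\\
\hline
\end{tabular}
\end{center}
A {\em conflict} is a pair $(i,j)$ of a variable slot and a clause slot such that giving the variable of $i$ the value at $i$ makes the literal at $j$ false. Let $K$ be the number of conflicts, and set
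\[
P=3K+6B,\qquad \sigma=6(2B-1)+(8P+4)K,\qquad M=6\sigma,\qquad H=60BM .
\]

The tree $G$ contains a winder with center $v$, one counter of each kind, and parameters
\[
a=q=c=40M,\qquad N=H/3,\qquad s=2B .
\]
For every conflict $(i,j)$ we add a winder with center $u_{ij}$, with $P$ counters of each kind, and with parameters
\[
a=(10i-8)M-1,\qquad q=(10(j-i)-8)M,\qquad c=H-(10j+8)M+1,
\]
$N=(a+q+c)/3$ and $s=3$. We join $u_{ij}$ to $v$. These parameters are admissible: $M$ is a multiple of 3, and
\[
2\le a<60nM,\qquad 2\le c<60mM,\qquad q>60(n+m)M .
\]
The initial and final color is 0 for $v$ and 1 for $u_{ij}$, so $\alpha$ and $\beta$ are proper.

Let $\Lambda$ be the total number of moves in the standard words of all auxiliary vertices, and let $N_w$ be the parameter $N$ of the winder with center $w$. We set
\[
\ell=\Lambda+\sum_{w}3N_w+\sigma,
\]
where the sum runs over all $K+1$ centers. All parameters are polynomial in $n+m$. The standard word of a chain vertex has at most $2sq$ moves, and $D(z,x,f)$ has $O(f)$ vertices with $O(f)$ moves each. So the instance can be built in polynomial time, and $\ell$ is polynomial in $n+m$.

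\begin{lem}\label{lem:yes}
If $\Phi$ is satisfiable, then the list instance has a solution of length $\ell$.
\end{lem}

\PF
Fix a satisfying assignment. From every block $p$ choose one of the slots $6p+2$, $6p+3$, $6p+4$. In a variable block choose a slot labeled with the value of the variable, in a clause block choose one labeled with a true literal, and in the other blocks choose any of the three. Let $S$ consist of the chosen slots and the numbers $6p$ for $0<p<B$. Then $|S|=2B-1$, and no conflict has both of its slots in $S$.

Give $v$ the word that has $H$ forward moves, with a visit after the first $10iM$ of them for each $i\in S$. It has $2B$ runs, each of length $20M$, $30M$ or $40M$, so it is regular. Give each $u_{ij}$ the regular word with runs of lengths $a$, $q$ and $c$. With the words from Lemma~\ref{lem:regular} on the other vertices, the total number of moves is exactly $\ell$. By Lemma~\ref{lem:merge}, it remains to show that the words of $v$ and $u=u_{ij}$ are compatible.

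Let $d=(10i+9)M$ if $i\notin S$, and $d=(10i-1)M$ otherwise. Let $h$ count the forward moves made by $v$ so far. During the runs of $u$, the two vertices move forward alternately: $u$ moves when $\delta(u,v)=1$, and $v$ moves when $\delta(u,v)=2$. Whenever $v$ reaches the place of a visit during a run of $u$, it makes that visit at once. This is possible because $v$ then has color 0 and $u$ has color 1 or 2.

The first run of $u$ ends when $h=(10i-8)M-2$, and $u$ then moves to $*$. It returns to 0 when $h=d-2$. Its second run ends when $h=d+q-2$, and it moves to $*$ again. It returns to 0 when $h=(10j+8)M-2$. At these four moments $v$ has color 1, so the moves of $u$ are allowed. The third run of $u$ ends when $h=H-1$, and then $v$ makes its last move.

While $u$ has color $*$, the value of $h$ lies in
\[
[\,(10i-8)M-2,\ d-2\,]\ \cup\ [\,d+q-2,\ (10j+8)M-2\,].
\]
If $i\notin S$, then $d+q=(10j+1)M$, and the only multiple of $10M$ in this set is $10iM$. If $i\in S$, then $d+q=(10j-9)M$, the only multiple of $10M$ in the set is $10jM$, and $j\notin S$. In both cases $v$ makes no visit while $u$ has color $*$.
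\QED

For the converse, we first show that a short solution has little room to deviate from regular words.

\begin{lem}\label{lem:tight}
In every solution of length at most $\ell$, we have $\sum_w(\nu(w)+b(w))\le\sigma$, where the sum runs over all centers. Moreover, every $u_{ij}$ has exactly two clusters.
\end{lem}

\PF
The auxiliary vertices make at least $\Lambda$ moves, so
\begin{equation}\label{eq:budget}
\sum_w\cost(w)\le\sum_w 3N_w+\sigma .
\end{equation}
The first statement now follows from Lemma~\ref{lem:cost}(a). By the same lemma, the total gain of $u_{ij}$ is at least $a+q+c-3\sigma>a+c$. So Lemma~\ref{lem:cost}(b) applies, and $\mu(u_{ij})\ge 2$. We substitute its bound for every $u_{ij}$ into (\ref{eq:budget}), together with $\cost(v)\ge 3N_v$. This gives
\[
(2P-1)\sum_{(i,j)}\big(\mu(u_{ij})-2\big)\ \le\ \sigma-(8P-2)K\ =\ 6K+12B-6\ <\ 2P-1 .
\]
Hence every term of the sum is zero.
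\QED

The {\em height} of a visit of $v$ is the gain of $v$ from time 0 until that visit. A variable slot $i$ is {\em hit} if some visit of $v$ has its height in $[(10i-7)M,(10i+3)M]$. A clause slot $j$ is {\em hit} if some visit of $v$ has its height in $[(10j-3)M,(10j+7)M]$.

\begin{lem}\label{lem:conflict}
In a solution of length at most $\ell$, no conflict has both of its slots hit.
\end{lem}

\PF
Let $(i,j)$ be a conflict, let $u=u_{ij}$, and let $a,q,c$ be the parameters of its winder. We claim that on any time interval in which $u$ avoids $*$,
\begin{equation}\label{eq:follow}
\gain(v)\le\gain(u)+\sigma+1 .
\end{equation}
Indeed, the interval contains at most $\nu(v)+1$ maximal pieces in which $v$ avoids $*$. On each piece, $v$ gains at most one more than $u$, by Proposition~\ref{prop:gain}. Outside the pieces, $v$ gains nothing and $u$ loses at most $b(u)$ in total. Since $\nu(v)+b(u)\le\sigma$ by Lemma~\ref{lem:tight}, the claim follows.

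Suppose that $i$ and $j$ are hit by visits of heights $\pi$ and $\pi'$, and choose times $\theta$ and $\theta'$ in these visits. Then
\[
\pi'-\pi\ \ge\ (10(j-i)-6)M\ =\ q+2M .
\]
As $b(v)\le\sigma$, this implies $\theta<\theta'$. The vertex $u$ has exactly two clusters, and by Lemma~\ref{lem:cost}(c) neither $\theta$ nor $\theta'$ lies in the span of one of them. This leaves three cases. In each we combine (\ref{eq:follow}) with Lemma~\ref{lem:range} for $u$.
\begin{itemize}
\item If $\theta$ comes before the first cluster, then $\pi\le a+\sigma+1<(10i-7)M$.
\item If $\theta'$ comes after the second cluster, then $v$ gains at most $c+\sigma+1$ after time $\theta'$. Its total gain is at least $H-3\sigma$ by Lemmas~\ref{lem:cost}(a) and~\ref{lem:tight}. Hence $\pi'\ge(10j+8)M-4\sigma-2>(10j+7)M$.
\item Otherwise both times lie between the two clusters, and $\pi'-\pi\le q+\sigma+1<q+2M$.
\end{itemize}
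Each case contradicts the choice of $\pi$ and $\pi'$.
\QED

\begin{lem}\label{lem:no}
If the list instance has a solution of length at most $\ell$, then $\Phi$ is satisfiable.
\end{lem}

\PF
List the number 0, then the heights of the visits of $v$ in order of time, and finally the total gain of $v$. By Lemma~\ref{lem:range}, each term exceeds the previous one by at most $40M$. The last term is at least $H-3\sigma>H-M$. So for every $p<B$, the first term that is at least $(60p+8)M$ is at most $(60p+48)M$, and it is the height of a visit.

The intervals that define a hit for the five slots of block $p$ cover $[(60p+3)M,(60p+53)M]$ in a variable block, and $[(60p+7)M,(60p+57)M]$ in a clause block. Hence every variable block and every clause block has a slot that is hit. Choose one such slot in each of these blocks, and give every variable the value at its chosen slot. By Lemma~\ref{lem:conflict}, the literal at the chosen slot of each clause is true.
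\QED

For any constant $k\ge4$, we now rename our four colors as $1,\ldots,4$ and apply Lemma~\ref{lem:guard}. Since $\ell$ is polynomial in $n+m$, this takes polynomial time.

To bound the pathwidth of the resulting tree, recall that if deleting a path from a tree leaves components of pathwidth at most $t$, then the tree has pathwidth at most $t+1$. Counting the new leaves as part of each gadget, this gives pathwidth at most 1 for a vertex with a list of two colors, at most 2 for a driver, and at most 3 for a chain with its drivers. The winder of $u_{ij}$ then has pathwidth at most 4, and deleting $v$ shows that the whole tree has pathwidth at most 5.

Finally, the problem is in NP on trees: by~\cite{BP16}, a shortest sequence has at most twice as many steps as the tree has vertices, so it is a polynomial certificate. Together with Lemmas~\ref{lem:yes} and~\ref{lem:no}, this proves our result.

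\begin{thm}\label{thm:main}
For every constant $k\ge4$, Shortest $k$-Recoloring is NP-complete on trees, even on trees of pathwidth at most five.
\end{thm}

\end{document}
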